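\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\oF}{\overline{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\tilde{P}}
\newcommand{\hP}{\hat{P}}
\newcommand{\hE}{\hat{E}}

\begin{document}

\title{Local first passage probabilities at remote levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be an asymptotically stable random walk, $c_n$ its norming sequence and $T_x$ its first passage time above $x$. We find the asymptotic behaviour of $P(T_x=n)$ when $x/c_n\to\infty$. If the stable limit has positive jumps, then $P(T_x=n)\sim P(S_1>x)$ with no further hypothesis; this removes the local regularity assumption from a theorem of Doney. If the limit has no positive jumps, that relation never holds uniformly, and we give the estimate which replaces it. This estimate needs no assumption on the right tail as long as $P(S_n>x)$ is not exponentially small, and for long-tailed steps it holds however large $x$ is. For regularly varying tails we obtain an explicit formula with two terms.
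\end{abstract}

\section{Introduction}

Let $S$ be a random walk on the line with step distribution $F$, put $\oF=1-F$, and for $x\ge0$ let $T_x=\min\{n:S_n>x\}$. Assume that $S_n/c_n$ converges in law to $Y_1$, where $Y$ is a stable process with index $\alpha$ and positivity parameter $\rho\in(0,1)$. Write $h_u(\cdot)$ for the density of the passage time of $Y$ above $u>0$. Building on the case $x=0$, due to Vatutin and Wachtel \cite{vw}, Doney \cite{d} proved that, uniformly as $n\to\infty$,
\begin{align}
P(T_x=n)&\sim\rho\,n^{-1}P(T_x>n)&&\text{if }x/c_n\to0,\tag{A}\\
P(T_x=n)&\sim n^{-1}h_{x/c_n}(1)&&\text{if }x/c_n\text{ stays in a compact subset of }(0,\infty),\tag{B}\\
P(T_x=n)&\sim\oF(x)&&\text{if }x/c_n\to\infty.\tag{C}
\end{align}
Parts (A) and (B) hold for every such walk which is non-lattice or aperiodic. Part (C) was proved under two further hypotheses: that $\alpha\rho<1$, which means that $Y$ has positive jumps, and that $P(S_1\in[x,x+\Delta))$ is regularly varying in $x$.

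Here we deal with both hypotheses. The second can simply be deleted. This contrasts with the local limit theorem for the maximum, which does need an extra condition (Wachtel \cite{w}). The first is necessary for (C), so the case $\alpha\rho=1$, which contains all centred walks of finite variance, calls for a different answer. In that case the right tail may be very irregular, and the level may be reached by many small steps, by one large step, by an unbounded number of large steps, or by a mixture. We prove one formula which covers all these possibilities. It says that $nP(T_x=n)$ is asymptotically the integral over $\{S_n>x\}$ of a universal weight, which depends only on the number of large steps and on the distance they leave uncovered.

The closest results we know of are as follows. Doney and Rivero \cite{dr} proved the analogues of (A) and (B) for L\'evy processes; in the region of (C) their estimate gives the order $o(1/n)$. For walks with a finite moment of order $2+\delta$, Grama and Xiao \cite{gx} extended the Gaussian form of (B) to levels up to a small multiple of $\sqrt{n\log n}$. Boundary problems under Cram\'er's condition go back to Borovkov \cite{b}. Much more is known about the non-local probabilities $P(S_n>x)$ and $P(T_x\le n)$ for regular tails: see \cite{n,r1,r2,bb,dds,bby}. The idea of separating the large steps from an exponentially tilted remainder comes from that literature.

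Our main tool is a bound for the time spent below a level just before crossing it (Lemma \ref{key}). Its proof uses one block of steps to smooth the others, a familiar device in local limit theory (see e.g.\ \cite{vw,gx}). We combine it with a rule which lets the sample itself decide which steps are large. Results (A) and (B) are used as inputs.

Section 2 contains the results. Section 3 contains the basic bounds and the statement of a proposition on walks with prescribed large steps, which is proved in Section 4. The main theorem is proved in Section 5, and the explicit formulae in Section 6. The lattice and non-lattice cases are treated together.

\section{Results}

\textbf{Notation.} As in \cite{d}, we call $S$ an a.s.r.w.\ (asymptotically stable random walk) if
\begin{itemize}
\item $S_0=0$ and the steps $X_1,X_2,\dots$ are independent copies of a variable $X$ with law $F$;
\item $F$ is non-lattice, or is carried by the integers and aperiodic;
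\item $S_{\lfloor nt\rfloor}/c_n$ converges weakly to a stable process $Y$ of index $\alpha\in(0,2]$ with $\rho=P(Y_1>0)\in(0,1)$.
\end{itemize}
Here $c_n=c(n)$, where $c$ is continuous, strictly increasing and regularly varying with index $\eta=1/\alpha$. Limits are taken along arbitrary sequences of the parameters with $n\to\infty$. Thus all estimates are uniform, and in proofs we may pass to subsequences. We call $F$ long-tailed if $\oF(u+1)\sim\oF(u)>0$ as $u\to\infty$.

When $\alpha\rho=1$ we have $\alpha>1$, $EX=0$ and
\begin{equation}
c^{-1}(u)\oF(u)\to0\quad\text{as }u\to\infty,\label{small}
\end{equation}
where $c^{-1}$ is the inverse function. In this case we choose $c$ so that $Ee^{\lambda Y_t}=e^{t\lambda^\alpha}$ for $\lambda\ge0$ and $c(t)/t$ is strictly decreasing. (If $EX^2=\sigma^2<\infty$, take $c(t)=\sigma\sqrt{t/2}$.) We then need three definitions.

\emph{Scales.} On $[1,n]$ the function $t\mapsto\alpha t\,c(n/t)$ increases from $\alpha c_n$ to $\alpha nc_1$. Let $\theta(y)$ be its inverse, extended by $1$ to the left and by $n$ to the right. Put
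\[
\ell(y)=c(n/\theta(y)),\qquad
\xi(y)=\begin{cases}y/c_n,&y\le\alpha c_n,\\ \alpha\theta(y)^{1-\eta},&y>\alpha c_n.\end{cases}
\]
If $c$ is a multiple of $t^\eta$, then $\xi(y)=y/c_n$ for all $y\le\alpha nc_1$. In general $\xi(y)-y/c_n\to0$ when $y/c_n$ is bounded above.

\emph{Large steps.} Fix any non-decreasing function $b$ with $u\le b(u)\le\infty$ and
\begin{equation}
b(u)/u\to\infty,\qquad c^{-1}(u)E[e^{3X/u};u<X\le b(u)]\to0\qquad(u\to\infty).\label{cut}
\end{equation}
By (\ref{small}), one choice is $b(u)=u\max\{1,-\frac16\log\sup_{v\ge u}c^{-1}(v)\oF(v)\}$. Let $X_{(1)}\ge\dots\ge X_{(n)}$ be the first $n$ steps in decreasing order, let $X_{(n+1)}=-\infty$, and put
\[
y_j=x-X_{(1)}-\dots-X_{(j)},\qquad N=\min\{j\ge0:X_{(j+1)}\le b(\ell(y_j))\},\qquad R=y_N.
\]
In words, we keep removing the largest step for as long as it is large on the scale attached to the distance still to be covered. Then $N$ steps have been removed, and the distance $R$ remains. Neither quantity depends on the order of the steps.

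\emph{The weight.} Let $f$ be the density of $Y_1$, and set $h_u=0$ for $u\le0$. By Kendall's identity (\cite{jb}, Corollary VII.3), $h_u(t)=u^+t^{-1-\eta}f(ut^{-\eta})$. Let $\tau_k$ be the minimum of $k$ independent uniform variables on $(0,1)$, independent of $Y$, with $\tau_0=1$. Define
\begin{equation}
W(k,v)=k+\frac{E\,h_{v-Y_{1-\tau_k}}(\tau_k)}{P(Y_1>v)},\qquad k=0,1,\dots,\quad v\in\mathbb R.\label{W}
\end{equation}
This function depends only on $\alpha$. We will see that as $\theta\to\infty$, uniformly in $k$,
\begin{equation}
W(k,\alpha\theta^{1-\eta})\sim W_\infty(k,\theta):=\frac{k}{1-(1+k/\theta)^{-\eta}},\qquad W_\infty(0,\theta):=\alpha\theta.\label{Winf}
\end{equation}

\begin{theorem}\label{main}
Let $S$ be an a.s.r.w., and let $n\to\infty$ and $x/c_n\to\infty$.

(i) If $\alpha\rho<1$, then $P(T_x=n)\sim\oF(x)$.

(ii) If $\alpha\rho=1$, then
\begin{equation}
P(T_x=n)\sim n^{-1}E\big[W(N,\xi(R));\,S_n>x\big],\label{formula}
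\end{equation}
provided that either (a) $\log P(S_n>x)=o(n)$, or (b) $F$ is long-tailed.
\end{theorem}

Condition (a) holds for every $F$ when $x=o(n)$, and also whenever $\log\oF(x)=o(n)$. Under (b) there is no restriction on $x$. One consequence of (\ref{formula}) involves only the law of $S_n$.

\begin{corollary}\label{bounds}
If $\alpha\rho=1$, $x/c_n\to\infty$ and (a) holds, then
\[
1+o(1)\le\frac{nP(T_x=n)}{P(S_n>x)}\le\Big(\frac{\alpha}{\alpha-1}+o(1)\Big)\log\frac1{P(S_n>x)}.
\]
Each bound is attained by some walks.
\end{corollary}

For regular tails the answer is explicit. Put
\[
H_n(x,\beta)=\frac1n\sqrt{\frac{\alpha\,\theta(x)}{2\pi(\alpha-1)}}\ \inf_{\lambda>0}e^{-\lambda x}\big(E[e^{\lambda X};X\le\beta]\big)^n.
\]

\begin{theorem}\label{explicit}
Let $S$ be an a.s.r.w.\ with $\alpha\rho=1$, and let $x/c_n\to\infty$.

(i) If $\oF$ is regularly varying, with any index, then
\begin{equation}
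P(T_x=n)\sim\oF(x)+H_n(x,\ell(x)).\label{two}
\end{equation}
If also $E|X|^{2+\delta}<\infty$ for some $\delta>0$, then, uniformly in $x\ge\sqrt n$,
\begin{equation}
P(T_x=n)\sim\oF(x)+\frac{x}{\sigma\sqrt{2\pi n^3}}\,e^{-x^2/(2\sigma^2n)}.\label{gauss}
\end{equation}

(ii) If $Ee^{tX}<\infty$ for some $t>0$ and $x=o(n)$, then $P(T_x=n)\sim H_n(x,\infty)$.
\end{theorem}

\begin{remark}
Statement (C) holds if and only if $\alpha\rho<1$. Indeed, if $\alpha\rho=1$ and $x/c_n\to\infty$ slowly enough, then (B) and (\ref{small}) give $\oF(x)=o(P(T_x=n))$. Theorem \ref{explicit} locates the level at which (C) starts to hold. For instance, if $\oF(x)\sim Ax^{-p}$ in (\ref{gauss}), then $P(T_x=n)\sim\oF(x)$ exactly when
\[
x^2/(\sigma^2n)-(p-2)\log n-(p+1)\log\log n\to\infty.
\]
\end{remark}

\begin{remark}
Every value of $W$ is needed, as the following example shows for $\alpha=2$. Let $z_1=2$, $z_{j+1}=2^{z_j}$ and $P(X=z_j)=z_j^{-4}$, and put the remaining mass on $\{-1,0\}$ so that $EX=0$. We may take $b(u)=u\sqrt{\log u}$ for large $u$. Fix $k\ge1$ and $v\in\mathbb R$, and let $n=z_j$, $x=kn+vc_n$. Given $S_n>x$, with probability $1-O(n^{-3})$ exactly $k$ steps equal $n$ and the others are at most $\log_2n$; fewer such steps are ruled out by Bernstein's inequality. Then $N=k$ and $\xi(R)=v$. Since the weight is $O(n)$, we get $nP(T_x=n)/P(S_n>x)\to W(k,v)$.
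\end{remark}

\begin{remark}
We make no claim when (a) and (b) both fail, and (\ref{formula}) can then be false. Let $P(X=1)=P(X=-1)=1/4$, $P(X=0)=1/2$ and $x=\lfloor an\rfloor$ with $0<a\le1/2$. The identity $nP(T_x=n)=(x+1)P(S_n=x+1)$ gives $P(T_x=n)/P(S_n>x)\to2a^2/(1+a)$, whereas (\ref{formula}) would give $2a^2$.
\end{remark}

\section{Preliminaries}

We write $C$ and $\kappa$ for positive constants whose values may change, $M_n=\max_{0\le j\le n}S_j$ and $X_n^*=\max_{j\le n}X_j$. For an a.s.r.w.\ the local limit theorems of Gnedenko and Stone (\cite{bgt}, \S8.4) give, for all intervals $J$,
\begin{equation}
P(S_n\in J)\le C(|J|+1)/c_n.\label{conc}
\end{equation}
Also $\inf_jP(S_j\ge0)>0$, so by the strong Markov property
\begin{equation}
P(M_n>x)\le CP(S_n>x).\label{levy}
\end{equation}

\subsection{The time spent below a level before crossing it}

For $y\in\mathbb R$ and $0\le g\le n$ let
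\[
A_g=A_g(n,y)=\{S_n>y,\ S_j\le y\text{ for }n-g\le j<n\}.
\]
These events decrease in $g$. We have $A_0=\{S_n>y\}$ and, if $y\ge0$, $A_n=\{T_y=n\}$. Put
\[
\Delta_g=(1+M_g-M_{g-1})\mathbf 1_{\{M_g>M_{g-1}\}},\qquad D_r=\sum_{1\le g\le r}\Delta_g,
\]
so that $D_r$ is $M_r$ plus the number of strict ladder epochs in $[1,r]$.

We say that a Borel set $\mathcal B$ of finite sequences \emph{detects} an event $B$ if, on $B$, however $(X_1,\dots,X_n)$ is cut into three consecutive blocks, at least one block belongs to $\mathcal B$.

\begin{lemma}\label{key}
Let $S$ be any random walk, let $n\ge4$, and suppose that $P(S_{\lfloor n/4\rfloor}\in J)\le(|J|+1)/s$ for all intervals $J$. Let $\mathcal B$ detect $B$, let $r\le n/2$, and let $p$ be the larger of
\[
\max_{j\le n}P((X_1,\dots,X_j)\in\mathcal B)\quad\text{and}\quad P((X_1,\dots,X_j)\in\mathcal B\text{ for some }j\le r).
\]
Then for all $y$
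\[
\sum_{g=1}^rP(A_g\cap B)\le3\sqrt p\,\Big\|\sum_{g=1}^r\min(1,\Delta_g/s)\Big\|_2 .
\]
\end{lemma}

\begin{proof}
Cut the steps into the first $\lfloor n/4\rfloor$, the last $g$, and a middle block, whose length is at least $n/4$. If primes refer to the walk formed by the last block, then
\[
A_g=\{M'_{g-1}\le y-S_{n-g}<M'_g\}.
\]
So, given the last block and either one of the other two, $A_g$ has probability at most $\min(1,\Delta'_g/s)$. With $\delta_g=\min(1,\Delta_g/s)$, it follows that
\[
P(A_g\cap B)\le2pE\delta_g+E[\delta_g;(X_1,\dots,X_g)\in\mathcal B].
\]
Now sum over $g$ and use the Cauchy--Schwarz inequality.
\end{proof}

From now on $S$ is an a.s.r.w.

\begin{lemma}\label{ladder}
The sequence $D_n/c_n$ is tight, and each moment of $Z_n=\sum_{g=1}^n\min(1,\Delta_g/c_n)$ is bounded in $n$.
\end{lemma}

\begin{proof}
The sequence $M_n/c_n$ is tight, and by the elementary renewal theorem the mean number of ladder heights in $(0,Kc_n]$ is $O(Kc_n)$. This gives the first claim. Hence there is $K$ with $P(Z_n>K)\le1/2$ for all $n$. The partial sums of $Z_n$ increase only at ladder epochs, and by at most $1$. The strong Markov property therefore gives $P(Z_n>j(K+1))\le2^{-j}$.
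\end{proof}

\begin{corollary}\label{soj}
The following hold uniformly in $y$.

(i) $\sum_{g=1}^nP(A_g)\le C$, so that $P(A_g)\le C/g$. Also
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\sum_{1\le g\le\eps n}P(A_g)=0.
\]

(ii) $\sum_{g=1}^nP(A_g\cap B)\to0$ if $B=\{\max_{j\le n}|S_j|\ge v\}$ with $v/c_n\to\infty$, or if $B=\{X_n^*\ge v\}$ with $nP(X\ge v)\to0$.

(iii) $\sum_{g=1}^nP(A_g)\to0$ if $|y|/c_n\to\infty$.

(iv) $nP(T_y=n,X_n^*\le y/15)\le CP(M_n>y/15)^{3/2}$ for $y>0$ and $n\ge4$.
\end{corollary}

\begin{proof}
As the $A_g$ decrease, a sum over $g\le n$ is at most three times the sum over $g\le n/2$. So (\ref{conc}) and the two lemmas give
\[
\sum_{g=1}^nP(A_g\cap B)\le CP((X_1,\dots,X_j)\in\mathcal B\text{ for some }j\le n)^{1/2}.
\]
Taking $B$ to be the sure event gives the first part of (i). For the second take $r=\lfloor\eps n\rfloor$ in Lemma \ref{key}. The sum inside the norm is at most $C\min(Z_n,D_r/c_n)$, which is bounded in $L^4$ and is small in probability when $\eps$ is small.

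The events in (ii) are detected by the blocks having a partial sum of modulus at least $v/3$, and a term at least $v$, respectively. Part (iii) follows, since $\max_{j\le n}|S_j|\ge|y|$ on $A_1$.

For (iv) put $u=y/15$. The event $\{S_n>y,X_n^*\le u\}$ is detected by the blocks whose sum exceeds $5u$ and whose terms are at most $u$. If an initial block is of this kind, the walk gains more than $u$ three times in succession, since each overshoot is at most $u$. As in Hoffmann-J\o rgensen's inequality, the strong Markov property bounds the probability of this by $P(M_n>u)^3$.
\end{proof}

\subsection{Truncated walks}

Here $\alpha\rho=1$. A \emph{truncation of $F$ at} $\beta\le\infty$ is a probability law $\tilde F$ obtained by keeping $F$ on $(-\infty,\beta)$, together with any part of its atom at $\beta$, and normalising. We write $\tP$ for the law of the corresponding walk. For events $B$ determined by $n$ steps,
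\begin{equation}
P(B,X_n^*<\beta)\le\tP(B)\le P(X<\beta)^{-n}P(B).\label{compare}
\end{equation}

\begin{lemma}\label{local}
If $nP(X\ge\beta)\to0$, then $\sup_{u\ge0}|n\tP(T_u=n)-h_{u/c_n}(1)|\to0$.
\end{lemma}

\begin{proof}
By (\ref{compare}) and Corollary \ref{soj}(i),(ii) we may replace $\tP$ by $P$. The function $h_v(1)=vf(v)$ is continuous and vanishes at $0$ and $\infty$. According as $u/c_n$ tends to $0$, to a finite positive limit or to $\infty$, apply (A) (noting that $P(T_u>n)\to0$), (B) or Corollary \ref{soj}(iii).
\end{proof}

\begin{lemma}\label{mgf}
As $u\to\infty$, $c^{-1}(u)(Ee^{s(X\wedge u)/u}-1)\to s^\alpha$ locally uniformly in the strip $0<\operatorname{Re}s<3$.
\end{lemma}

\begin{proof}
Let $r=\lfloor c^{-1}(u)\rfloor$ and $V=\sum_{i\le r}(X_i\wedge u)/u$. By (\ref{small}), $V$ converges in law to $Y_1$. Since $\sup_{t\le1}Y_t$ has all exponential moments, there is $K$ with $P(M_r>Ku)\le e^{-4(K+1)}$ for large $u$. The terms of $V$ are at most $1$, so the strong Markov property gives $P(V>j(K+1))\le e^{-4j(K+1)}$. Hence $(Ee^{s(X\wedge u)/u})^r=Ee^{sV}\to e^{s^\alpha}$ locally uniformly in the strip. Also $Ee^{s(X\wedge u)/u}\to1$ locally uniformly. The claim follows on taking the continuous logarithms which are real for real $s$.
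\end{proof}

We next record a bound for $W$. Let $a(v,t)=Eh_{v-Y_{1-t}}(t)$. Then $a(v,t)\le Ct^{\eta-1}$ for $0<t\le1$. This is clear for $t\ge1/2$; for $t<1/2$ the density of $Y_{1-t}$ is bounded and $\int h_u(t)du=Ct^{\eta-1}$. Therefore
\begin{equation}
k\le W(k,v)\le k+C_K(k+1)^{1-\eta}\quad\text{for }v\le K.\label{Wb}
\end{equation}
By dominated convergence $W(k,\cdot)$ is continuous on $[-\infty,\infty)$, with $W(k,-\infty)=k$.

Now take positive numbers $z_1,\dots,z_k$ with minimum $z$ ($z=\infty$ if $k=0$), and $n-k$ independent variables whose law $\tilde F$ is a truncation of $F$ at $\beta$. Let $Q$ be the law of the walk which takes these $n$ steps in uniformly random order. For $x\ge0$ put
\[
y=x-z_1-\dots-z_k,\qquad\Pi=Q(S_n>x)=\tP(S_{n-k}>y).
\]

\begin{proposition}\label{prop}
Let $\alpha\rho=1$ and $k=o(n)$.

(i) Suppose that $k\ge1$, $\limsup y/c_n<\infty$ and $\liminf\beta/c_n>0$. Then
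\[
nQ(T_x=n)\le(1+o(1))W(k,\xi(y))\Pi,
\]
and the two sides are asymptotically equal if $(y+z)/c_n\to\infty$.

(ii) Suppose that $y/c_n\to\infty$ and $y=o(n)$, and write $\theta=\theta(y)$, $\ell=\ell(y)$. Suppose also that $z/\ell\to\infty$, $\beta\ge\ell$ and $c^{-1}(\ell)E[e^{3X/\ell};\ell<X\le\beta]\to0$. Then
\[
nQ(T_x=n)\sim W_\infty(k,\theta)\Pi,\qquad\Pi\sim\frac{\Lambda}{\sqrt{2\pi\alpha(\alpha-1)\theta}},
\]
where $\Lambda=\inf_{\lambda>0}e^{-\lambda y}(\int e^{\lambda u}\tilde F(du))^{n-k}$. The infimum is attained at a point $\lambda\sim1/\ell$, and $\log\Lambda\sim-(\alpha-1)\theta$.

(iii) Relation (\ref{Winf}) holds.
\end{proposition}

Since $k+\theta\le W_\infty(k,\theta)\le\alpha(k+\theta)$, relations (\ref{Winf}) and (\ref{Wb}) give, for every $\eps>0$,
\begin{equation}
W(k,\xi(y))\le(\alpha+\eps)\theta(y)+C_\eps(k+1).\label{Wc}
\end{equation}

\section{Proof of Proposition \ref{prop}}

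Put $n'=n-k$. In this section $A_g=A_g(n',y)$ refers to the walk formed by the $n'$ steps with law $\tilde F$, and $a_g=\tP(A_g)$; thus $a_0=\Pi$. Let $G$ be the number of steps that follow the last of the $z_i$, with $G=n$ if $k=0$. It is independent of that walk. For $k\ge1$,
\[
q_g:=Q(G=g)=\binom{n-g-1}{k-1}\Big/\binom nk.
\]
In all cases $q_g\le q_0=k/n$ for $g<n$.

If $T_x=n$, then $A_G$ occurs. Conversely, $A_G\cap\{M_{n'-G}\le y+z\}$ implies $T_x=n$, because before time $n-G$ at least one $z_i$ has not yet been used. So, with $E_g=A_g\cap\{M_{n'-g}>y+z\}$,
\begin{equation}
0\le\frac kn\Pi+\sum_{g\ge1}q_ga_g-Q(T_x=n)\le\sum_{g\ge0}q_g\tP(E_g).\label{dec}
\end{equation}

\begin{proof}[Proof of (i)]
Here $nP(X\ge\beta)\to0$, so by (\ref{compare}) the invariance principle and Corollary \ref{soj}(i),(ii) hold under $\tP$. We may assume that $y/c_n\to v\in[-\infty,\infty)$, and then $\Pi\to P(Y_1>v)>0$. If $(y+z)/c_n\to\infty$, then $\tP(E_0)\to0$, and Corollary \ref{soj}(ii) shows that the right side of (\ref{dec}) is $o(k/n)$. It remains to evaluate $\sum_{g\ge1}q_ga_g$.

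Suppose that $k\to\infty$. For each $\eps>0$ the sum is at most $(k/n)\sum_{1\le g\le\eps n}a_g+C/(\eps n)$, so it is $o(k/n)$. This suffices, as $W(k,\xi(y))\sim k$ by (\ref{Wb}).

Suppose that $k$ is fixed. If $g/n\to t\in(0,1)$, then $nq_g\to k(1-t)^{k-1}$, which is the density of $\tau_k$. Conditioning on $S_{n'-g}$ and using Lemma \ref{local} gives $na_g\to a(v,t)$. By Corollary \ref{soj}(i), $na_g$ is bounded for $g\ge\eps n$, and the terms with $g<\eps n$ can be neglected as $\eps\downarrow0$. Hence $n\sum_{g\ge1}q_ga_g\to Ea(v,\tau_k)$, in agreement with (\ref{W}).
\end{proof}

\begin{proof}[Proof of (ii)]
Put $m=n/\theta=c^{-1}(\ell)$. Then $\theta\to\infty$, $m\to\infty$ and $y=\alpha\theta\ell$.

\emph{Step 1: the tilted walk.} Let $\varphi(\lambda)=\int e^{\lambda u}\tilde F(du)$. By (\ref{small}) and the hypotheses on $\beta$, $\varphi(s/\ell)$ differs from $Ee^{s(X\wedge\ell)/\ell}$ by $o(1/m)$ in the strip of Lemma \ref{mgf}. So $\Psi(s):=m\log\varphi(s/\ell)$ converges to $s^\alpha$ locally uniformly there, together with its derivatives. The equation $\Psi'(s)=\alpha n/n'$ thus has a real root $s_n\to1$. Put $\lambda=s_n/\ell$. By convexity $\Lambda=e^{-\lambda y}\varphi(\lambda)^{n'}$, and so $\log\Lambda\sim-(\alpha-1)\theta$.

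Let $\hP$ be the law of the walk with step distribution $\hat F(du)=e^{\lambda u}\tilde F(du)/\varphi(\lambda)$. Its steps have mean $y/n'\sim\alpha\ell/m$ and variance asymptotic to $\alpha(\alpha-1)\ell^2/m$. Since $\varphi(\lambda/2)\le\varphi(\lambda)$ for large $n$, $e^{-\lambda S_j/2}$ is a $\hP$-supermartingale, and
\begin{equation}
\hP(\inf_jS_j<-u)\le e^{-\lambda u/2}.\label{down}
\end{equation}

Let $\chi$ be the characteristic function of $\hat F$. For large $n$ we have $\hat F\ge F/2$ as measures on $[-\ell/2,\ell/2]$. Also $c^{-1}(v)v^{-2}E[X^2;|X|\le v]$ has a positive limit as $v\to\infty$ (\cite{f}, XVII.5), and $E[X;|X|\le v]\to0$. So there is $t_0>0$ such that, for $|t|\le t_0$ and $v=\min(\ell,1/|t|)$,
\[
1-|\chi(t)|^2\ge\kappa t^2E[(X_1-X_2)^2;|X_1|,|X_2|\le v/2]\ge\kappa t^2v^2/c^{-1}(v).
\]
As $c^{-1}(v)/v$ increases, this gives
\begin{equation}
|\chi(t/\ell)|^j\le e^{-\kappa\theta\min(t^2,|t|)}\qquad(|t|\le t_0\ell,\ j\ge\lfloor n'/4\rfloor).\label{cf}
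\end{equation}
Put $\omega=\sqrt{2\pi\alpha(\alpha-1)\theta}$. Esseen's inequality (\cite{p}, Lemma 1.16) bounds the mass of any unit interval under the law of $S_j$ by $C\int_{|t|\le t_0}|\chi(t)|^jdt$. Hence
\begin{equation}
\hP(S_j\in J)\le C(|J|+1)/(\ell\omega)\qquad(j\ge\lfloor n'/4\rfloor).\label{conc2}
\end{equation}

Let $0\le g=O(m)$. Expanding $\Psi$ about $s_n$ shows that the characteristic function of $(y-S_{n'-g})/(\ell\sqrt\theta)$ under $\hP$ tends to $e^{-\alpha(\alpha-1)t^2/2}$. By Fourier inversion, with (\ref{cf}) for domination,
\begin{equation}
\omega\,\hE\,\phi\big((y-S_{n'-g})/\ell\big)\to\int\phi(u)du\label{llt}
\end{equation}
for all continuous integrable $\phi$ whose Fourier transform has compact support. This implies vague convergence (\cite{br}, Theorem 10.7), so (\ref{llt}) holds for Riemann integrable $\phi$ of compact support. By (\ref{conc2}),
\begin{equation}
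\tP(S_{n'}>y+K\ell)=\Lambda\hE[e^{-\lambda(S_{n'}-y)};S_{n'}>y+K\ell]\le Ce^{-K/2}\Lambda/\omega.\label{over}
\end{equation}
Together with (\ref{llt}) this proves that $\Pi\sim\Lambda/\omega$.

\emph{Step 2: Lemma \ref{key} for the tilted walk.} Let $r=\lfloor m\rfloor$. On the first $r$ steps the density of $\hP$ with respect to $P$ is bounded in $L^2(P)$, since its second moment is at most
\[
\big(\varphi(2\lambda)/(\varphi(\lambda)^2P(X<\ell))\big)^r\le C.
\]
So by Lemma \ref{ladder} the moments of $Z_r$ are bounded under $\hP$, and $D_{\lfloor\eps m\rfloor}/\ell$ tends to $0$ in $\hP$-probability as $n\to\infty$ and then $\eps\downarrow0$. Doob's inequality gives $\hE e^{\lambda M_r}\le4(\varphi(2\lambda)/\varphi(\lambda))^r\le C$. Since $D_r/\ell\le M_r/\ell+Z_r$, the moments of $D_r/\ell$ are bounded. Finally, $D_{i+j}-D_i$ is at most the value of $D_j$ for the walk restarted at time $i$. With norms in $L^2(\hP)$ we conclude that
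\begin{equation}
\|D_j\|_2\le C\ell(1+j/m)\ \text{ for all }j,\qquad\lim_{\eps\downarrow0}\limsup_{n\to\infty}\|D_{\lfloor\eps m\rfloor}\|_2/\ell=0.\label{D}
\end{equation}
On subsets of $A_0$ we have $\tP\le\Lambda\hP$. So Lemma \ref{key} and (\ref{conc2}) give, for any $r\le n'/2$,
\begin{equation}
r\tP(A_r\cap B)\le\sum_{g=1}^r\tP(A_g\cap B)\le C\Pi\sqrt p\,\|D_r\|_2/\ell,\label{key2}
\end{equation}
where $p$ is computed under $\hP$. In particular $a_g\le C_\eps\Pi/m$ for $g\ge\eps m$, and
\begin{equation}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\Pi^{-1}\sum_{1\le g\le\eps m}a_g=0.\label{short}
\end{equation}

\emph{Step 3.} We show that if $g/m\to t\in(0,\infty)$, then
\begin{equation}
ma_g/\Pi\to\bar a(t):=\int_0^\infty e^{u-t}h_u(t)du.\label{ag}
\end{equation}
Let $w=y-S_{n'-g}$ and $\psi(u)=\tP(T_u=g)$. By Lemma \ref{local}, $m\psi(u)-h_{u/\ell}(t)\to0$ uniformly in $u\ge0$. Tilting the first $n'-g$ steps and using (\ref{llt}), we get
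\begin{equation}
\frac m\Pi\tP(A_g,w\le K\ell)=\frac{m\Lambda}{\Pi\varphi(\lambda)^g}\hE[e^{\lambda w}\psi(w);0\le w\le K\ell]\to\int_0^Ke^{u-t}h_u(t)du.\label{agK}
\end{equation}
The rest of $A_g$ lies in $B=\{S_{n'}-S_{n'-g}>K\ell\}$. This event is detected by the blocks whose last $i$ terms have sum greater than $K\ell/3$ for some $i\le g$. With $r=g$ we have $p\le\hP(\max_{j\le g}|S_j|>K\ell/6)$. By Kolmogorov's inequality this tends to $0$ as $K\to\infty$, uniformly in $n$. So (\ref{ag}) follows from (\ref{key2}).

\emph{Step 4.} We show that (\ref{ag}) also holds for $t=\infty$ and $g\le n'$, with $\bar a(\infty):=\alpha$. Kendall's identity gives
\[
\int_K^\infty e^{u-t}h_u(t)du=t^{-1}E[Y_te^{Y_t-t};Y_t>K].
\]
Under the measure $e^{Y_t-t}dP$, $Y_t$ has mean $\alpha t$ and variance $\alpha(\alpha-1)t$. As $\alpha>1$, the integral tends to $\alpha$ as $t\to\infty$, both for $K=0$ and for $K=t$. Since $a_g$ decreases in $g$, it remains to prove that $\liminf ma_{n'}/\Pi\ge\alpha$.

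Fix $t\ge1$, put $r=\lfloor tm\rfloor$, and for $u\ge1$ let
\[
B_u=\{S_i-S_j>u\ell\text{ for some }i<j\text{ with }n'-r\le j\le n'\}.
\]
This is detected by the blocks containing a run of terms which has sum less than $-u\ell/3$ and is followed by at most $r$ terms. Read backwards, such a block either falls by more than $u\ell/6$ within its first $r$ steps, or later goes more than $u\ell/6$ below its position at time $r$. The drift is positive, so Kolmogorov's inequality and (\ref{down}) give $p\le Ct/u^2$. By (\ref{D}) and (\ref{key2}), for large $n$,
\begin{equation}
r\tP(A_r\cap B_u)\le\sum_{g=1}^r\tP(A_g\cap B_u)\le C\Pi t^{3/2}/u,\label{fall}
\end{equation}
with $C$ independent of $t$ and $u$. If $A_r$ occurs, $y-S_{n'-r}>t\ell$ and $A_{n'}$ fails, then $B_t$ occurs. So (\ref{ag}), (\ref{agK}) and (\ref{fall}) give
\[
\liminf\frac{ma_{n'}}\Pi\ge\int_t^\infty e^{u-t}h_u(t)du-Ct^{-1/2},
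\]
and we let $t\to\infty$.

\emph{Step 5: the right side of (\ref{dec}) is $o((k+\theta)\Pi/n)$.} We may assume that $k\ge1$. Keep $r=\lfloor tm\rfloor$. For $g>r$ we have $E_g\subset A_r\setminus A_{n'}$. These terms therefore contribute at most $(\bar a(t)-\alpha+o(1))\theta\Pi/n$, and $\bar a(t)-\alpha$ is small for large $t$. For $1\le g\le r$ we have $E_g\subset A_g\cap B_{z/\ell}$, so by (\ref{fall}) these terms contribute $o(k\Pi/n)$.

On $E_0\cap\{S_{n'}\le y+K\ell\}$ we have $M_{n'}-S_{n'}>z/2$ for large $n$. Then one of the two halves of the walk ends with a run whose sum is less than $-z/4$. Apply (\ref{down}) to that half, reversed, and (\ref{conc2}) to the other half. With (\ref{over}) this gives, for fixed $K\ge1$,
\[
\tP(E_0)\le C\Pi(Ke^{-\lambda z/8}+e^{-K/2}).
\]
Hence $\tP(E_0)=o(\Pi)$.

\emph{Step 6.} We may assume that $k/\theta\to\mu\in[0,\infty]$. If $\mu=\infty$, then
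\[
\sum_{g\ge1}q_ga_g\le\frac kn\sum_{1\le g\le\eps m}a_g+\frac{C_\eps\theta\Pi}n
\]
for each $\eps$, so the sum is $o(k\Pi/n)$ by (\ref{short}). Thus $nQ(T_x=n)\sim k\Pi\sim W_\infty(k,\theta)\Pi$.

Let $\mu<\infty$. Since $Q(G\ge g)=\prod_{0\le i<g}(1-k/(n-i))$, the variable $G/m$ converges in law to an exponential variable $\zeta$ of rate $\mu$, with $\zeta=\infty$ if $\mu=0$. Steps 2--4 give $(m/\Pi)\sum_{g\ge1}q_ga_g\to E\bar a(\zeta)$. This equals $\alpha$ if $\mu=0$. Otherwise we use $\int_0^\infty e^{-qt}h_u(t)dt=e^{-uq^\eta}$ (\cite{jb}, Theorem VII.1) to get
\[
E\bar a(\zeta)=\mu\int_0^\infty e^{u-u(1+\mu)^\eta}du=\frac{\mu}{(1+\mu)^\eta-1}.
\]
In both cases $nQ(T_x=n)/\Pi\sim k+\theta E\bar a(\zeta)\sim W_\infty(k,\theta)$.
\end{proof}

\begin{proof}[Proof of (iii)]
Take any $k_j\ge0$ and $\theta_j\to\infty$, and put $v_j=\alpha\theta_j^{1-\eta}$. For fixed $j$ consider $k=k_j$, $y=v_jc_n$, $\beta=\ell(y)$ and $z_1=\dots=z_k=n$. As $n\to\infty$ we have $\theta(y)\to\theta_j$, and $nQ(T_x=n)/\Pi\to W(k_j,v_j)$ by (i), or by Lemma \ref{local} if $k_j=0$. Choose $n=n_j$ so large that both relative errors, and also $k_j/n$ and $y/n$, are below $1/j$. Part (ii) applies along this sequence, and gives $W(k_j,v_j)\sim W_\infty(k_j,\theta_j)$.
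\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof when $\alpha\rho<1$}

The next lemma holds for either value of $\alpha\rho$.

\begin{lemma}\label{jump}
If $\oF$ is regularly varying, $\gamma\in(0,1)$ is fixed and $x/c_n\to\infty$, then $P(T_x=n,X_n^*>\gamma x)\sim\oF(x)$.
\end{lemma}

\begin{proof}
For each $\eps>0$ the probability is at least
\[
P(M_{n-1}\le x,\ S_{n-1}>-\eps x)\,\oF((1+\eps)x),
\]
and the first factor tends to $1$. This gives the lower bound.

If $T_x=n$ and $X_{n-g}=z$, then the other $n-1$ steps form a walk for which $A_g(n-1,x-z)$ occurs. So the probability is at most
\[
\int_{(\gamma x,\infty)}F(dz)\sum_{g=0}^{n-1}P(A_g(n-1,x-z)).
\]
By Corollary \ref{soj}(i),(iii) the sum is bounded, is $o(1)$ uniformly for $z\le(1-\eps)x$, and is at most $1+o(1)$ uniformly for $z>(1+\eps)x$. The integral is therefore at most
\[
o(\oF(\gamma x))+C\{\oF((1-\eps)x)-\oF((1+\eps)x)\}+(1+o(1))\oF(x).
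\]
Divide by $\oF(x)$, and let $n\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
When $\alpha\rho<1$, $\oF$ is regularly varying, $n\oF(c_n)$ is bounded, and $P(S_n>x)\sim n\oF(x)\to0$ as $x/c_n\to\infty$. (This standard estimate needs no local assumption: see \cite{dds}, or Section 3 of \cite{d}.) By (\ref{levy}) and Corollary \ref{soj}(iv),
\[
P(T_x=n,X_n^*\le x/15)\le Cn^{-1}(n\oF(x))^{3/2}=o(\oF(x)).
\]
Now apply Lemma \ref{jump} with $\gamma=1/15$.
\end{proof}

\subsection{Proof when $\alpha\rho=1$}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Break ties between steps by independent uniform labels. Let $\mathcal G_j$ be generated by the values and labels, but not the positions, of the $j$ largest steps. Given $\mathcal G_j$, their positions are uniformly random, and the other steps are independent with a common law which is a truncation of $F$ at $X_{(j)}$. The event $\{N\ge j\}$ belongs to $\mathcal G_j$, and on it $N=j$ just when all the other steps are at most $b(\ell(y_j))$.

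Let $\mathcal G$ be generated by $N$ and the values and labels of the removed steps. It follows that, given $\mathcal G$, the walk has a law $Q$ as in Section 3, with
\[
k=N,\qquad y=R,\qquad z=X_{(N)},\qquad\beta=\min(z,b(\ell(R))),
\]
where $X_{(0)}=\infty$. Accordingly we write $\Pi=P(S_n>x\mid\mathcal G)$.

If $N\ge1$, then $z>b(\ell(R+z))$. We will use the following fact:
\begin{equation}
\text{if }y^+=o(n)\text{ and }z>b(\ell(y+z)),\text{ then }\ell(y)\to\infty\text{ and }z/\ell(y)\to\infty.\label{gap}
\end{equation}
The first claim is clear. For the second, suppose that $z\le K\ell(y)$, and let $y'=y\vee\alpha c_n$. Then $y+z\le(1+K)y'$ and $\ell(y')=\ell(y)$. In this range $\ell(y')$ solves $u/c^{-1}(u)=y'/(\alpha n)$, whose left side is regularly varying with negative index. Hence $\ell(y+z)\ge\kappa\ell(y)$, and so $K\ell(y)>b(\kappa\ell(y))$. This contradicts (\ref{cut}).

Write $W=W(N,\xi(R))$ and $\mathcal M=E[W;S_n>x]$. We have $N\le W\le Cn$ by (\ref{Wb}) and (\ref{Wc}). Also $W\ge1$ for large $n$, since $N=0$ implies $R=x$, and $\theta(x)\to\infty$. Call an event $B$ \emph{negligible} if $P(S_n>x,B)=o(P(S_n>x)/n)$. Such an event contributes $o(\mathcal M)$ both to $nP(T_x=n)$ and to $\mathcal M$.

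\emph{Step 1: $\{R>\delta n\}$ is negligible for each $\delta>0$.} The number $b_0=b(\ell(\delta n))$ does not depend on $n$ when $n$ is large. If $S_n>x$ and $R>\delta n$, then the steps which are kept are at most $b_0$, and their sum exceeds $\delta n$. The removed steps are positive, so
\begin{equation}
\sum_{i\le n}X_i\mathbf 1_{\{X_i\le b_0\}}>\delta n.\label{bulk}
\end{equation}
The summands have non-positive mean and a finite exponential moment of some positive order; if $b_0=\infty$ this follows from (\ref{cut}). So (\ref{bulk}) has probability at most $e^{-\kappa n}$, which settles case (a).

In case (b) we have $\log\oF(u)=o(u)$, and so $b_0<\infty$. Since $P(S_n>x)\ge\kappa\oF(x)$, (a) holds if $x=O(n)$. We may therefore assume that $x/n\to\infty$. Choose $b_1\ge b_0$ with $E[X\mathbf 1_{\{X\le b_0\}}\mid|X|\le b_1]<\delta/2$, and put
\[
\Sigma=\sum_{i<n}X_i\mathbf 1_{\{-b_1\le X_i\le b_0\}},\qquad V=\oF\big((x-S_{n-1})\vee(x/n)\big).
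\]
On $\{S_n>x\}$ some step exceeds $x/n$. By symmetry,
\[
P(S_n>x,R>\delta n)\le nE[V;\Sigma>\delta n].
\]
Condition on the positions and values of those $X_i$, $i<n$, with $|X_i|>b_1$. Then $S_{n-1}$ is confined to an interval of length $2b_1n$. As $F$ is long-tailed and $x/n\to\infty$, $V$ is determined up to a uniform factor $e^{o(n)}$. By Hoeffding's inequality, $\Sigma>\delta n$ has conditional probability at most $e^{-\kappa n}$. The bound is thus at most $ne^{-\kappa n+o(n)}EV$, and $EV\le P(S_n>x)$. This proves the claim.

We can now fix $\delta_n\to0$ such that $\{R>\delta_nn\}$ is negligible. Put $\beta_n=\ell(\delta_nn)$, so that $\beta_n\to\infty$. By (\ref{gap}), on $\{R\le\delta_nn\}$ and for large $n$, all removed steps exceed $\ell(R)$, and $\beta\ge\ell(R)\ge\beta_n$.

\emph{Step 2: many large steps.} Fix $\eps>0$ and let $B=\{N>\eps n,R\le\delta_nn\}$. We show that
\begin{equation}
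nP(T_x=n,B)=E[W;S_n>x,B]+o(\mathcal M).\label{many}
\end{equation}
As $P(B)\le2^n\oF(\beta_n)^{\eps n}$, the event $B$ is negligible in case (a). So assume (b). Choose $\gamma_n\le\beta_n$ tending to infinity so slowly that $\oF(v+\gamma_n)/\oF(v)\to1$ uniformly in $v\ge\beta_n$. Let $\nu$ be the number of steps exceeding $\beta_n$, and $\nu'$ the number of kept steps exceeding $\gamma_n$. On $\{R\le\delta_nn\}$ we have $N\le\nu\le N+\nu'$.

For each $\eps'>0$ the event $\{\nu'>\eps'n,R\le\delta_nn\}$ is negligible. Indeed, it requires $n-N>\eps'n$, and its probability given $\mathcal G$ is at most $2^n(2\oF(\gamma_n))^{\eps'n}$. On the other hand, when $n-N>\eps'n$ and $R\le\delta_nn$ we have $\Pi\ge e^{-Cn}$, as we see by making all kept steps fall in a fixed compact subset of $(0,\infty)$. Since $W\ge N$, it follows that
\begin{equation}
P(S_n>x,\nu>\eps n/2)\le P(S_n>x,N>\eps n/4)+o(\mathcal M/n)=O(\mathcal M/n).\label{nu}
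\end{equation}

On $B$ we have $\theta(R)=o(N)$, so $W\sim N$ uniformly, by (\ref{Winf}) and (\ref{Wb}). Let $L$ be the event that $X_n$ is removed. By symmetry $E[N;S_n>x,B]=nP(S_n>x,B,L)$. So (\ref{many}) will follow if both $P(T_x<n,B,L)$ and $P(T_x=n,B,L^c)$ are $o(\mathcal M/n)$.

On the first of these events $X_n>\beta_n$, and more than $\eps n/2$ steps exceeding $\beta_n$ occur either by time $T_x$ or after it. We use the strong Markov property at $T_x$, as in (\ref{levy}). The two possibilities have probabilities at most
\[
C\oF(\beta_n)P(S_n>x,\nu>\eps n/2)\qquad\text{and}\qquad CP(S_n>x)2^n\oF(\beta_n)^{\eps n/2}.
\]
Both are $o(\mathcal M/n)$, the first by (\ref{nu}).

Split the second event according to the size of $X_n$. By symmetry the part with $X_n>\gamma_n$ has probability at most
\[
E[\nu'/n;S_n>x,B]\le(\eps'/\eps+o(1))\mathcal M/n
\]
for every $\eps'>0$. Again by symmetry, the part with $X_n\le\gamma_n$ has probability at most
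\[
P(x<S_n\le x+\gamma_n,\ \nu>\eps n)\le\eps^{-1}P(x<S_n\le x+\gamma_n,\ \nu>\eps n,\ X_n>\beta_n).
\]
Condition on the first $n-1$ steps. By the choice of $\gamma_n$, the last probability is $o(P(S_n>x,\nu>\eps n))$, which is $o(\mathcal M/n)$ by (\ref{nu}). This proves (\ref{many}).

Hence (\ref{many}) also holds with $\eps$ replaced by some sequence $\eps_n\to0$. It remains to treat
\[
\Omega_n=\{N\le\eps_nn,\ R\le\delta_nn\}.
\]

\emph{Step 3: superfluous large steps.} For fixed $K$ let
\[
\Omega_{n,K}=\Omega_n\cap\{N\ge1,\ R+X_{(N)}\le Kc_n\}.
\]
On this event both $nP(T_x=n\mid\mathcal G)$ and $W\Pi$ are at most $C_KN$, by Proposition \ref{prop}(i) and (\ref{Wb}). We show that $E[N;\Omega_{n,K}]=o(\mathcal M)$.

For $1\le j\le\eps_nn$ let $\Gamma_j=\{N\ge j,\ y_{j-1}>Kc_n\ge y_j\}\in\mathcal G_j$. These events are disjoint, and $\Omega_{n,K}\subset\bigcup_j(\Gamma_j\cap\{N>j\})$. On $\Gamma_j$ we have $X_{(j)}/c_n\to\infty$ uniformly, by (\ref{gap}). Hence $P(S_n>x\mid\mathcal G_j)\ge\kappa$ there, with $\kappa$ depending on $K$, and
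\[
\mathcal M\ge\kappa\sum_jjP(\Gamma_j).
\]
On $\Gamma_j$ any further removed step exceeds $\ell(Kc_n)$, which is of order $c_n$. So, by (\ref{small}),
\[
E[N;N>j\mid\mathcal G_j]\le2jE[N-j\mid\mathcal G_j]\le4jn\oF(\ell(Kc_n))=o(j)
\]
uniformly. This proves the claim. Consequently, for some $K_n\to\infty$, the event $\Omega_{n,K_n}$ contributes $o(\mathcal M)$ both to $nP(T_x=n)$ and to $\mathcal M$.

\emph{Step 4.} Uniformly on $\Omega_n\setminus\Omega_{n,K_n}$ we have $nP(T_x=n\mid\mathcal G)\sim W\Pi$. To see this, take any sequence of outcomes in these sets. Pass to a subsequence along which $R/c_n$ is bounded above or tends to infinity. In the first case $N\ge1$ and $(R+z)/c_n\to\infty$, so Proposition \ref{prop}(i) applies. In the second case parts (ii) and (iii) apply, by (\ref{cut}) and (\ref{gap}). Taking expectations and adding the contributions from Steps 1--3 gives $nP(T_x=n)\sim\mathcal M$.
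\end{proof}

\subsection{Proof of Corollary \ref{bounds}}

\begin{proof}
The lower bound holds because $W\ge1$. For the upper bound let $I=-\log P(S_n>x)$, so that $I\to\infty$ and $I=o(n)$. Fix $\eps>0$ and put $\theta_0=(1+\eps)I/(\alpha-1)$. Under (a) the complement of $\Omega_n$ is negligible.

For $1\le t\le n$ let $\nu(t)$ be the number of steps exceeding $c(n/t)$. By (\ref{small}), $E\nu(t)\le Ct$ and $E\nu(\theta_0)=o(I)$. On $\Omega_n$ we have $N\le\nu(\theta(R))$. If also $\theta(R)>\theta_0$, then Proposition \ref{prop}(ii) gives $\Pi\le\exp\{-(\alpha-1)\theta(R)/(1+\eps/2)\}$. Splitting according to $j=\lceil\theta(R)\rceil$ and using (\ref{Wc}), we get
\[
E[W\Pi;\Omega_n,\theta(R)>\theta_0]\le C\sum_{j\ge\theta_0}je^{-(\alpha-1)j/(1+\eps/2)}=o(e^{-I}).
\]
On the rest of $\Omega_n$ we have $W\le(\alpha+\eps)\theta_0+C_\eps(\nu(\theta_0)+1)$. For each $A>0$, Jensen's inequality gives
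\[
A\,E[\nu(\theta_0)\mid S_n>x]\le I+\log Ee^{A\nu(\theta_0)}\le I+e^AE\nu(\theta_0)=I+o(I).
\]
So $E[\nu(\theta_0)\mid S_n>x]=o(I)$, and the upper bound follows.

The upper bound is attained in the setting of Theorem \ref{explicit}(ii), by Proposition \ref{prop}(ii) with $k=0$ and $\beta=\infty$. The lower bound is attained when $\oF$ is regularly varying and $x=n$. In that case $P(S_n>x)\sim n\oF(x)$ (see \cite{dds}), and $P(T_x=n)\sim\oF(x)$ by Case 2 of the next section.
\end{proof}

\section{Regular tails}

\begin{proof}[Proof of Theorem \ref{explicit}]
Part (ii) is Proposition \ref{prop}(ii) with $k=0$ and $\beta=\infty$.

For (i) write $\theta=\theta(x)$, $\ell=\ell(x)$, and now let $I=-\log(n\oF(x))$. Then $I\to\infty$ and $I=O(\log x)$. Potter's bounds (\cite{bgt}, Theorem 1.5.6) give $n\oF(x/t)\le Ct^Ce^{-I}$ for $1\le t\le x$. It suffices to consider two cases.

\emph{Case 1: $x=o(n)$ and $\theta\le AI$ for some fixed $A\ge1$.} Put $\gamma=1/(6\alpha A)$. Since $x=\alpha\theta\ell$,
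\begin{equation}
nE[e^{3X/\ell};\ell<X\le\gamma x]\le C\theta^Ce^{-I+3\alpha\gamma\theta}\to0.\label{mid}
\end{equation}
So Proposition \ref{prop}(ii) applies with $k=0$, both for $\beta=\gamma x$ and for $\beta=\ell$. The first choice gives $P(T_x=n,X_n^*\le\gamma x)\sim H_n(x,\gamma x)$. The infima in $H_n(x,\gamma x)$ and $H_n(x,\ell)$ are both attained at points $\lambda\sim1/\ell$. At such points the two truncated transforms tend to $1$, and by (\ref{mid}) they differ by $o(1/n)$. Hence $H_n(x,\gamma x)\sim H_n(x,\ell)$, and (\ref{two}) follows from Lemma \ref{jump}.

\emph{Case 2: either $\liminf x/n>0$, or $x=o(n)$ and $\theta/I\to\infty$.} Fix $K\ge15$ and put $u=x/(KI)$, so that $u\to\infty$. Under the first alternative $\ell$ is bounded. Under the second, $u/\ell=\alpha\theta/(KI)\to\infty$ and $x/n=\alpha\ell/c^{-1}(\ell)$. Under both, $u\ge\ell$ eventually and
\[
\frac n{c^{-1}(u)}=KI\cdot\frac nx\cdot\frac u{c^{-1}(u)}=o(I).
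\]
By Lemma \ref{mgf}, $Ee^{(X\wedge u)/u}\le e^{2/c^{-1}(u)}$ for large $u$. The exponential maximal inequality now gives
\[
P(M_n>x/15)\le n\oF(u)+e^{-KI/15+o(I)}\le e^{-I+o(I)}.
\]
By Corollary \ref{soj}(iv), $nP(T_x=n,X_n^*\le x/15)=o(e^{-I})$. So Lemma \ref{jump} gives $P(T_x=n)\sim\oF(x)$.

It remains to check that $H_n(x,\ell)=o(\oF(x))$. Taking $\lambda=1/u$ shows that $nH_n(x,\ell)\le C\sqrt\theta\,e^{-KI+o(I)}$. From $\alpha\theta c(n/\theta)\le x$ and Potter's bounds we get $\theta\le C(x/c_n)^C$. From (\ref{small}) we get $e^{-I}\le n/c^{-1}(x)\le c_n/x$. So $\theta\le Ce^{CI}$ with $C$ independent of $K$, and it suffices to take $K$ large. This proves (\ref{two}).

Finally let $E|X|^{2+\delta}<\infty$, where we may take $\delta\le1$. For $x$ of order $\sqrt n$, (\ref{gauss}) follows from (B) and (\ref{small}). When $x/\sqrt n\to\infty$ and $x=o(n)$, we have $\theta=x^2/(2\sigma^2n)$ and $\ell=\sigma^2n/x$. In Case 1, $\theta=O(\log n)$, and Taylor's formula gives, uniformly for $0<\lambda\le2/\ell$,
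\[
n\log E[e^{\lambda X};X\le\ell]=\tfrac12n\sigma^2\lambda^2+O(n\ell^{-2-\delta})=\tfrac12n\sigma^2\lambda^2+o(1).
\]
So $H_n(x,\ell)\sim n^{-1}\sqrt{\theta/\pi}\,e^{-\theta}$, which is the second term in (\ref{gauss}). In Case 2, $x^2/(nI)\to\infty$, so that term is $o(\oF(x))$.
\end{proof}

\end{document}
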